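\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\sub}[2]{#1\langle#2\rangle}

\title{Large families of square-free arithmetic progressions\\ in infinite words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study questions of Del\'epine, Ochem and Rosenfeld about the sets of integers modulo which a single infinite ternary word can be square-free. We prove that the largest possible number of such moduli up to $N$ is
\[
N\exp\bigl(-\Theta(\sqrt{\log N\log\log N})\bigr).
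\]
In particular, every ternary word contains a square modulo almost every integer, whereas a word of Carpi on four letters is square-free modulo every odd integer. For pairwise coprime moduli, the largest number lies between $N^{1/2-o(1)}$ and $N^{1-\eta}$ for a constant $\eta>0$. We also prove that a ternary word can be square-free modulo all the terms of any sequence whose consecutive ratios are at least $53$, which answers one of their questions. The upper bounds combine Hilbert cubes, the sensitivity theorem and arithmetic Kakeya sets.
\end{abstract}

\section{Introduction}

A word is \emph{square-free} if none of its factors has the form $uu$ with $u$ non-empty. Thue proved that three letters suffice to write an infinite square-free word~\cite{Thue}. One way to measure how much freedom three letters leave is to ask that some arithmetic progressions be square-free as well.

For an infinite word $w=w_0w_1w_2\ldots$ and an integer $p\ge1$, let
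\[
\sub wp=w_0w_pw_{2p}\ldots
\]
The word $w$ is \emph{square-free modulo $p$} if $\sub wp$ is square-free, and we write $S(w)$ for the set of all such $p$. We call a set $P$ \emph{admissible} if $P\subseteq S(w)$ for some infinite ternary square-free word $w$.

Harju showed that $\{p\}$ is admissible for $p\ge3$ and not for $p=2$~\cite{Harju}. Currie, Harju, Ochem and Rampersad found the admissible pairs $\{3,11\}$ and $\{5,6\}$~\cite{CHOR}. Del\'epine, Ochem and Rosenfeld then proved that all but finitely many pairs of coprime integers $p,q\ge3$ are admissible~\cite{DOR}. Iterating their constructions gives infinite admissible sets, whose elements grow exponentially and have common factors. They asked what happens in general.

\begin{question}[Del\'epine, Ochem, Rosenfeld, 2026 \cite{DOR}]\label{q:main}\
\begin{enumerate}
\item[(a)] Which $k$-tuples are admissible when $k\ge3$?
\item[(b)] Which increasing sequences of pairwise coprime integers are admissible?
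\item[(c)] Are there $p$ and $\lambda$ such that every such sequence with $p_0=p$ and $p_{i+1}>\lambda p_i$ is admissible?
\end{enumerate}
\end{question}

With one more letter, $S(w)$ can be very large. Carpi constructed a word on four letters that is square-free along every arithmetic progression of odd difference~\cite{Carpi}; see also~\cite{KRSS}. To our knowledge, it was not known whether $S(w)$ can have positive density for a ternary word, nor whether it can contain infinitely many primes.

In this article, we determine how large an admissible set can be. Throughout,
\[
\LL(N)=\sqrt{\log N\log\log N}\qquad\text{and}\qquad\eta=10^{-12}.
\]
We prove the following, where $N$ is sufficiently large.
\begin{itemize}
\item Every ternary word is square-free modulo at most $N\exp(-\eta\LL(N)/2)$ integers up to $N$ (Theorem~\ref{thm:upper}). Some ternary square-free word is square-free modulo at least $N\exp(-5\LL(N))$ of them, and a single word achieves this for infinitely many $N$ (Theorem~\ref{thm:lower}).
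\item No ternary word is square-free modulo $N^{1-\eta}$ pairwise coprime integers up to $N$ (Corollary~\ref{cor:coprime}). Some admissible set consists of $\sqrt N/(\log N)^{O(1)}$ primes up to $N$ (Theorem~\ref{thm:primes}).
\item Every sequence with $p_0\ge53$ and $p_{i+1}\ge53p_i$ is admissible, coprime or not (Theorem~\ref{thm:lacunary}). The ratio $53$ cannot be replaced by a number below the golden ratio (Corollary~\ref{cor:small}).
\item For every $k\ge4$, some $k$-tuples of arbitrarily large pairwise coprime integers are not admissible (Corollary~\ref{cor:small}).
\end{itemize}
The first item is our main result. The third answers Question~\ref{q:main}(c). We do not obtain complete characterizations in (a) and (b), and we have not optimized the constants. The proofs need no computation beyond that contained in the cited results.

In Section~\ref{sec:prelim}, we show that the multi-valued morphism used in \cite{CHOR,DOR} can produce square-free words from inputs that contain squares, and we apply this to lacunary sequences. Section~\ref{sec:lower} contains the large admissible sets. The products of primes used there resemble those in Croot's work on disjoint progressions, where the same order of magnitude appears~\cite{Croot}. Section~\ref{sec:upper} proves the upper bounds. Section~\ref{sec:small} treats some small sets, and Section~\ref{sec:open} lists open problems.

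\section{Preliminaries with an application to lacunary sequences}\label{sec:prelim}

We identify the ternary alphabet with $\Z_3$, and $w+c$ is obtained by adding $c$ to every letter of $w$. A word is \emph{proper} if any two consecutive letters differ. Recall that a ternary square-free word of length $4$ contains all three letters.

The multi-valued morphism of \cite{CHOR} is given by
\begin{align*}
h_{23}(0)&=012102120210\,\mathbf{12}\,021201210\\
h_{24}(0)&=012102120210\,\mathbf{201}\,021201210\\
h_{25}(0)&=012102120210\,\mathbf{2012}\,021201210\\
h_{26}(0)&=012102120210\,\mathbf{20121}\,021201210
\end{align*}
and $h_\gamma(a)=h_\gamma(0)+a$. The \emph{image} $h_\gamma(a)$ has length $\gamma$, and it begins and ends with $a$. Following \cite{DOR}, a \emph{guiding sequence} is a word $\Gamma=\gamma_0\gamma_1\ldots$ over $\{23,24,25,26\}$, and
$h_\Gamma(t)=h_{\gamma_0}(t_0)h_{\gamma_1}(t_1)\ldots$
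We call the terms of this factorization \emph{blocks}.

\begin{lemma}[Currie, Harju, Ochem, Rampersad, 2019 \cite{CHOR}]\label{lem:h}
If $t$ is a finite or infinite ternary square-free word, then $h_\Gamma(t)$ is square-free for every guiding sequence $\Gamma$.
\end{lemma}

A \emph{near-square} is a word $UXU$ with $U$ non-empty and $|X|\le1$. Its exponent, the ratio of its length to its least period, is at least $3/2$.

\begin{theorem}[Pansiot, 1984 \cite{Pansiot}]\label{thm:pansiot}
There is an infinite word on four letters with no factor of exponent greater than $7/5$. In particular, it contains no near-square.
\end{theorem}

The next lemma allows $\Gamma$, instead of $t$, to prevent the long squares.

\begin{lemma}\label{lem:near}
Let $t$ be proper. If a square in $h_\Gamma(t)$ meets exactly $m$ blocks, then $\Gamma$ contains a near-square of length at least $m-2$.
\end{lemma}

\begin{proof}
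Proper words of length at most $3$ are square-free, so $m\ge4$ by Lemma~\ref{lem:h}.

None of the twelve images is a factor of another. Indeed, such an occurrence would start at a position at most $3$. In every image, the first differences of consecutive letters are $+1,+1,-1,-1,-1$, so it would start at position $0$. But after their common prefix of length $12$, the four images of $0$ continue with $12021$, $20102$, $20120$ and $20121$.

Next, every occurrence of an image $h_\gamma(a)$ in $h_\Gamma(t)$ is a block. Otherwise, by the previous paragraph, $h_\gamma(a)=yz$ where $y$ is a non-empty suffix of a block $h_{\gamma'}(b)$ and $z$ is a non-empty prefix of the next block $h_{\gamma''}(c)$. Then $h_{\gamma'}(b)h_\gamma(a)$ contains $yy$, and $h_\gamma(a)h_{\gamma''}(c)$ contains $zz$. Lemma~\ref{lem:h} gives $b=a=c$, although $t$ is proper.

Hence the blocks contained in the two halves of the square have the same sequence $U$ of lengths. Apart from these, the square meets at most one block at each end and at most one across its middle. So $\Gamma$ contains a factor $UXU$ with $|X|\le1$ and $|UXU|\ge m-2\ge2$.
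\end{proof}

Fix a guiding sequence $\Gamma$ with no near-square, and let $u=h_\Gamma(0101\ldots)$. A position is \emph{wild} if it is the last position of a block, so any $26$ consecutive positions include a wild one. We call a word $v$ \emph{standard} if it is proper and $v_{n+1}-v_n=u_{n+1}-u_n$ whenever $n$ is not wild. A standard word equals $h_\Gamma(t)$ for some proper $t$. By Lemma~\ref{lem:near}, \emph{every standard word is square-free}.

\begin{theorem}\label{thm:lacunary}
Let $(p_i)_{i\ge0}$ be positive integers with $p_{i+1}\ge53p_i$, and let $0\le s_i<p_i$. There is an infinite ternary word $w$ such that $w_{s_i}w_{s_i+p_i}w_{s_i+2p_i}\ldots$ is square-free for every $i$.
\end{theorem}

Taking $p_0=1$ and all $s_i=0$ gives the statement in the introduction. For the proof, say that $w$ is \emph{$i$-standard} if the subsequences with indices $0,\dots,i$ are standard. Every word is $(-1)$-standard, and we put $p_{-1}=1/53$. The \emph{edges of level $i$} are the intervals $[s_i+np_i,\,s_i+(n+1)p_i]$ with $n\ge0$. Such an edge is \emph{wild} if $n$ is wild. The \emph{increment} of $w$ on $[x,y]$ is $w_y-w_x$.

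\begin{lemma}\label{lem:cut}
Let $w$ be $i$-standard, let $x\ge0$ and $y\ge x+53p_i$, and let $c\in\Z_3$. There is an $i$-standard word that agrees with $w$ on $[0,x]$ and with $w+c$ on $[y,\infty)$.
\end{lemma}

\begin{proof}
We use induction on $i$, the case $i=-1$ being trivial. The interval $[x,y]$ contains $52$ consecutive edges of level $i$, and hence two wild ones. Let $\alpha,\beta\in\{\pm1\}$ be their increments. Every element of $\Z_3$ is a sum of two elements of $\{\pm1\}$, so we can choose $\alpha',\beta'\in\{\pm1\}$ with $\alpha'+\beta'=\alpha+\beta+c$.

Apply the induction hypothesis to the first edge with the constant $\alpha'-\alpha$, and then to the second with $\beta'-\beta$. The resulting word is $(i-1)$-standard and has the required values outside $[x,y]$. At level $i$, only the two wild increments have changed, and they are still non-zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lacunary}]
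Start from an $(i-1)$-standard word and go through the edges of level $i$ from left to right. By Lemma~\ref{lem:cut}, we can give the $n$-th edge the increment $u_{n+1}-u_n$ while keeping the word $(i-1)$-standard and leaving the letters to the left of this edge unchanged. The limit is $i$-standard. So $i$-standard words exist for every $i$, and by compactness some word is $i$-standard for all $i$.
\end{proof}

\section{Many moduli}\label{sec:lower}

If $u$ has period $M$ and $p\equiv1\pmod M$, then $\sub up=u$. A periodic word without short squares therefore serves all these moduli at once, and only the long squares remain. We destroy them by sparse modifications, made at positions that belong to only one of the progressions.

\subsection{A sufficient condition}

\begin{proposition}\label{prop:sufficient}
Let $k,r\ge1$, $n\ge15000(k+1)$ and $M=48n$. Let $Q$ be a set of $k$ primes larger than $M$, none of which divides the positive integer $b$. Let $P$ be a set of integers of the form $bq_1\cdots q_r$, with distinct $q_i\in Q$, that are all congruent to $1$ modulo $M$. Then there is a ternary square-free word $w$ with $P\subseteq S(w)$.

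Moreover, put $L=Mb\prod_{q\in Q}q$. If $b>240$, we may also require that $\sub wL$ be any prescribed ternary word.
\end{proposition}

Currie proved that for every $n\ge23$ there is a ternary morphism $g$, with all images of length $n$, that maps square-free words to square-free words~\cite{Currie}. Let $t=g(0101\ldots)$. Every factor of $t$ of length at most $n$ lies in $g(01)$ or $g(10)$, so it is square-free. Let $u=h_{24}(t)$, which has period $M$.

We use two kinds of \emph{edits} of the constant guiding sequence $24,24,\ldots$ Each preserves the total length of the blocks it involves, so it changes no letter outside them.
\begin{itemize}
\item A \emph{mark} with \emph{label} $(\alpha,\beta)\in\{23,24\}^2$ replaces five consecutive terms by
\[26,\ \alpha,\ \beta,\ 47-\alpha,\ 47-\beta.\]
\item A \emph{shift} replaces eight consecutive terms by $e$ terms $23$, then $8-2e$ terms $24$, then $e$ terms $25$, where $0\le e\le3$.
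\end{itemize}
A shift moves its fourth and fifth blocks $e$ places to the left. If $x$ lies in the fourth block of $u$ involved, the letter at $x$ becomes $u_{x+e}$, and all three letters are among $u_x,\dots,u_{x+3}$. Thus, as in \cite{CHOR}, a shift can put any letter at a given position $x\ge72$, and it involves only positions at distance less than $120$ from $x$.

Cut the blocks into consecutive \emph{groups} of $\lfloor n/6\rfloor$ blocks.

\begin{lemma}\label{lem:edits}
Let $\Gamma$ be obtained by pairwise disjoint edits. Suppose that every mark lies within a group, that every group contains one mark, and that the sequence of labels has no near-square. Then $h_\Gamma(t)$ is square-free.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:h}, a square must meet more than $n$ blocks. By Lemma~\ref{lem:near}, $\Gamma$ then contains a near-square $UXU$ with $|U|\ge n/2-1$, so each copy of $U$ contains a whole group. The value $26$ occurs only at the start of a mark. Hence the marks contained in the two copies of $U$ have the same non-empty sequence of labels. At most one further mark lies between them, since it must cover $X$ or the boundary between the copies. So the labels contain a near-square, a contradiction.
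\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sufficient}]
For $p\in P\cup\{1\}$, call a position $m$ \emph{blocked for $p$} if
\begin{itemize}
\item some $q\in Q$ with $q\nmid p$ divides an integer in $[pm-240,pm+240]$, or
\item $m$ is within $240$ of a multiple of $L/p$.
\end{itemize}
Since every $q\in Q$ and $L/p$ are at least $M$, at most $481(k+1)$ of any $M$ consecutive positions are blocked. A group covers fewer than $M$ positions and contains $\lfloor n/30\rfloor\ge500(k+1)$ disjoint runs of five blocks. So we can put in every group a mark with no position blocked for $p$. We take the labels from Theorem~\ref{thm:pansiot} and call the resulting word $v^p$. It is square-free by Lemma~\ref{lem:edits}.

Call $pm$ \emph{active} if $p\in P$ and $m$ lies in a mark of $v^p$. Then $pm$ is the only integer in $[pm-240,pm+240]$ with a prime factor in $Q$, and its prime factors in $Q$ are those of $p$. So no other element of $P$ divides $pm$, and all other multiples of elements of $P$ are at distance more than $240$ from it. The marks of $v^1$ are also at distance more than $240$ from every multiple of an element of $P$.

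We obtain $w$ from $v^1$ by making a shift at every active position $pm$, so that $w_{pm}=v^p_m$. All these edits are disjoint, so $w$ is square-free by Lemma~\ref{lem:edits}. If $p\in P$ and $m$ lies in no mark of $v^p$, then no edit involves the position $pm$, and $w_{pm}=u_{pm}=u_m=v^p_m$. Thus $\sub wp=v^p$ for every $p\in P$.

Now let $b>240$ and let $z$ be the prescribed word. We may assume that $P$ is non-empty and, after permuting the letters, that $z_0=u_0$. For all $p\in P$ and $j\ge1$, add to $v^p$ a shift that puts $z_j$ at position $jL/p$. These shifts avoid the marks and each other, so $v^p$ remains square-free. Declare $pm$ active also when $m$ lies in one of them.

The new active positions have the form $jL+ip$ with $|i|<120$. If $i\neq0$, no $p'\in P\setminus\{p\}$ divides this position, because $p'$ has a prime factor in $Q$ that divides $L$ but not $ip$. If $i=0$, all the words $v^p$ ask for the same letter $z_j$. Finally, distinct multiples of elements of $P$ are at least $b>240$ apart. So the construction of $w$ applies unchanged, and it gives $\sub wL=z$.
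\end{proof}

\subsection{Sets that satisfy the condition}

\begin{theorem}\label{thm:lower}
For every large $N$, there is a ternary square-free word $w$ with
\[
|S(w)\cap[1,N]|\ge N\exp(-5\LL(N)).
\]
Moreover, a single ternary square-free word satisfies this inequality for infinitely many $N$.
\end{theorem}

\begin{proof}
Let $n=\lceil\exp\LL(N)\rceil$ and $M=48n$, and let $Q$ be the set of primes in $(2M,4M]$. By the prime number theorem, $k=|Q|$ satisfies $M/\log M\le k\le n/15000-1$. Let $r$ be the largest integer with $2M(4M)^r\le N$, so that $1\le r\le\log N/\log M\le k$. The number of products of $r$ distinct elements of $Q$ is at least
\[
\Bigl(\frac kr\Bigr)^r\ge\Bigl(\frac M{\log N}\Bigr)^r\ge\frac N{8M^2}\,(4\log N)^{-r}.
\]
A proportion at least $1/M$ of them lie in one class $a$ modulo $M$, and $a$ is coprime to $M$. Multiply these by the integer $b\in(M,2M]$ with $ab\equiv1\pmod M$. The resulting set $P\subseteq[1,N]$ satisfies the hypotheses of Proposition~\ref{prop:sufficient}, with $b>240$. Both $\log M$ and $r\log(4\log N)$ are at most $(1+o(1))\LL(N)$, so
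\[
|P|\ge N\exp\bigl(-(4+o(1))\LL(N)\bigr).
\]

For the second statement, choose $N_1<N_2<\cdots$ in turn, with corresponding sets $P_j$ and integers $L_j$. Put $\Lambda_j=L_1\cdots L_{j-1}$. We take $N_j$ so large that $N=\Lambda_jN_j$ satisfies $|P_j|\ge N\exp(-5\LL(N))$. Given $J$, Proposition~\ref{prop:sufficient} yields square-free words $w^J,w^{J-1},\dots,w^1$ with $P_j\subseteq S(w^j)$ for $j\le J$ and $\sub{w^j}{L_j}=w^{j+1}$ for $j<J$. Then $S(w^1)$ contains $\{\Lambda_jp:p\in P_j\}$ for all $j\le J$. By compactness, one square-free word has this property for all $j$.
\end{proof}

\begin{theorem}\label{thm:primes}
There is a constant $A$ such that, for every large $N$, some set of at least $\sqrt N/(\log N)^{A}$ primes up to $N$ is admissible.
\end{theorem}

\begin{proof}
Let $\pi(N;M)$ count the primes up to $N$ that are congruent to $1$ modulo $M$. The Bombieri--Vinogradov theorem~\cite{Bombieri} gives a constant $A'\ge1$ such that, with $X=\sqrt N/(\log N)^{A'}$,
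\[
\sum_{M\le X}\Bigl|\pi(N;M)-\frac{\operatorname{li}(N)}{\varphi(M)}\Bigr|=O\Bigl(\frac N{\log^2N}\Bigr).
\]
By averaging, some $M=48n$ in $[X/2,X]$ has $\pi(N;M)\ge N/(2X\log N)\ge X$. Let $P=Q$ consist of $\lfloor n/15000\rfloor-1$ of these primes, and apply Proposition~\ref{prop:sufficient} with $r=b=1$.
\end{proof}

\section{Too many moduli}\label{sec:upper}

Both upper bounds follow from the next theorem, which assumes nothing about common factors.

\begin{theorem}\label{thm:classes}
Let $N$ be large and let $P\subseteq[1,N]$ be a set of at least $N^{1-\eta}$ integers. One can choose a residue class $r_p+p\Z$ for each $p\in P$ so that every coloring $f:\Z\to\Z_3$ contains a square along one of these classes.
\end{theorem}

The proof has three steps. First, a coloring of $\Z^2$ that is square-free along \emph{all} the lines with slopes in a Hilbert cube must be periodic. Second, although we may use only \emph{one} line of each slope, a Kakeya-type arrangement of these lines still forces two prescribed points to have the same color. Third, we chain such equalities into a square.

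Throughout this section, $Y$ is a sufficiently large power of $11$, and
\[
\kappa=2^{-26},\qquad B=Y^{180},\qquad R=YB^{12}=Y^{2161}.
\]

\subsection{All the lines with slopes in a cube}

The \emph{line} with \emph{slope} $\delta$ and \emph{intercept} $y$ is $\{(m,y+m\delta):m\in\Z\}$. Given $f:\Z^2\to\Z_3$, this line is \emph{locally square-free} if the twelve letters $f(m,y+m\delta)$, for $-3\le m\le8$, form a square-free word. A \emph{cube} is a set
\[
C=\Bigl\{\delta_0+\sum_{i=1}^{26}\varepsilon_is_i:\varepsilon\in\{0,1\}^{26}\Bigr\},
\]
where $\delta_0\in\Z$ and the $s_i$ are given positive integers, not necessarily distinct. Its \emph{volume} is $s_1\cdots s_{26}$. We start with a version of Szemer\'edi's cube lemma~\cite{Szemeredi}.

\begin{lemma}\label{lem:cube}
Any set of at least $Y^{1-\kappa}/2$ among $Y$ consecutive integers contains a cube.
\end{lemma}

\begin{proof}
Call the set $A_0$, so that $|A_0|\ge4Y^{1-2^{-25}}$. If $|A_j|\ge2$, some positive difference $s_{j+1}$ occurs at least $\binom{|A_j|}2/Y\ge|A_j|^2/(4Y)$ times in $A_j$. Put $A_{j+1}=A_j\cap(A_j-s_{j+1})$. By induction, $|A_j|\ge4Y^{1-2^{j-25}}\ge4$ for $j\le25$. So we can pick $\delta_0\in A_{26}$.
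\end{proof}

We also need the sensitivity theorem, in the case of functions of full degree.

\begin{theorem}[Huang, 2019 \cite{Huang}]\label{thm:huang}
Let $\phi:\{0,1\}^k\to\{0,1\}$ satisfy $\sum_\varepsilon(-1)^{\varepsilon_1+\dots+\varepsilon_k}\phi(\varepsilon)\ne0$. Then, at some point $\varepsilon$, there are at least $\sqrt k$ coordinates each of which changes the value of $\phi$ when it is flipped.
\end{theorem}

\begin{lemma}\label{lem:periodic}
Let $C$ be a cube of diameter less than $Y$ and volume $\Pi$. Let $e\in\Z$ and $f:\Z^2\to\Z_3$. Suppose that every line with slope in $C$ and intercept within $Y^{30}$ of $e$ is locally square-free. Then $f(0,y)=f(0,y+\Pi)$ whenever $|y-e|\le Y^{28}$.
\end{lemma}

\begin{proof}
Fix $x$ with $|x-e|\le Y^{29}$. All the points used in Claims 1 and 2 have the form $(m,x+m\delta_0+O(Y))$ with $-3\le m\le8$ and an absolute implied constant. So every line with slope in $C$ through one of them is locally square-free. Two points $(m,y)$ and $(m+1,y')$ are \emph{adjacent} if $y'-y\in C$, and they then have different colors.

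\medskip\noindent
\textbf{Claim 1.} \emph{Let $0\le m\le4$ and $\{a,b,c\}=\Z_3$. Suppose that $\delta$, $\delta-v$, $\delta+v'$ and $\delta-v+v'$ lie in $C$, that $f(m,z)=a$, and that $f(m,z+v)=f(m,z+v')=b$. Then $f(m+1,z+\delta)=c$ and $f(m+1,z+\delta+v)=a$.}

\medskip
For $-3\le j\le4$, consider the three square-free words
\[
u_j=f(m+j,z+j\delta),\quad u'_j=f(m+j,z+v+j\delta),\quad u''_j=f(m+j,z+v'+j\delta).
\]
The four slopes in the hypothesis give, for $-3\le j\le3$,
\begin{equation}\label{eq:disjoint}
\{u_j,u'_j\}\cap\{u_{j+1},u''_{j+1}\}=\emptyset.
\end{equation}
Taking $j=0$ and $j=-1$, we get $u_1=u''_1=c$ and $u_{-1}=u'_{-1}=c$. Since $u'_1\ne u'_0=b$, it remains to exclude $u'_1=c$.

In a square-free word, a factor $cac$ can only be preceded and followed by $b$, and $cbc$ only by $a$. So if $u'_1=c$, then $u_{\pm2}=b$ and $u'_{\pm2}=a$. Now \eqref{eq:disjoint} with $j=2$ gives $u_3=c$. With $j=-2$ it gives $u''_{-1}=c$, whence $u''_{-2}=a$. With $j=-3$ it then gives $u_{-3}=c$. Thus $u_{-3}\cdots u_3=cbcacbc$. Each possible value of $u_4$ creates a square, namely $(cbca)^2$, $(cb)^2$ or $cc$. This proves Claim 1.

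\medskip
Define $\phi(\varepsilon)=f(0,x+\sum_i\varepsilon_is_i)$ for $\varepsilon\in\{0,1\}^{26}$. All these points are adjacent to $(1,x+\delta_0+\sum_is_i)$, so $\phi$ takes at most two values.

\medskip\noindent
\textbf{Claim 2.} \emph{At every $\varepsilon$, at most five coordinates change the value of $\phi$ when flipped.}

\medskip
Suppose that the first six do. Put
\[
z=x+\sum_i\varepsilon_is_i,\qquad\delta=\delta_0+\sum_i(1-\varepsilon_i)s_i,\qquad v_i=(1-2\varepsilon_i)s_i.
\]
Then $\delta-\sum_{i\in I}v_i\in C$ for every $I\subseteq\{1,\dots,6\}$. After permuting the colors, $f(0,z)=0$ and $f(0,z+v_i)=1$ for $1\le i\le6$. Let $z_m=z+m\delta-v_1-\dots-v_m$. For $0\le m\le5$ we have
\[
f(m,z_m)=-m\qquad\text{and}\qquad f(m,z_m+v_i)=1-m\quad(m<i\le6).
\]
Indeed, the step from $m$ to $m+1$ is Claim 1 at the point $(m,z_m)$, with slope $\delta-v_{m+1}$, $v=v_i$ and $v'=v_{m+1}$.

The point $(m+1,z_m+\delta)$ is adjacent to $(m,z_m)$, to $(m,z_m+v_6)$ and to $(m,z+m\delta)$. Hence $f(m,z+m\delta)\in\{-m,1-m\}$ for $0\le m\le5$. Consecutive letters on this line differ and $f(0,z)=0$, so $f(m,z+m\delta)=-m$ by induction. The line therefore contains the square $021021$. This proves Claim 2.

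\medskip
Let $F(y)\in\{0,1,2\}$ be the integer representing $f(0,y)$, and let $(TF)(y)=F(y+1)$. Since $5<\sqrt{26}$ and $\phi$ takes at most two values, Claim 2 and Theorem~\ref{thm:huang} give
\[
\Bigl(\prod_{i=1}^{26}(T^{s_i}-1)\Bigr)F(x)=0\qquad\text{whenever }|x-e|\le Y^{29}.
\]
(Such products of difference operators are used to study periodicity in \cite{KS}.) This polynomial in $T$ divides $(T^\Pi-1)^{26}$, and $\Pi\le Y^{26}$. So if $|y-e|\le Y^{28}$, the sequence $F(y+j\Pi)$, $0\le j\le75$, has vanishing differences of order $26$. It is thus a polynomial in $j$ of degree at most $25$. It takes some value at least $26$ times, so it is constant.
\end{proof}

\subsection{One line for each slope}

Progressions with many different differences can be packed into a small set of integers; see \cite{GR}. We use such a packing to obtain far more lines than points. A coloring then cannot adapt to a random choice of the intercepts. The argument plays a role similar to that of Tao's entropy decrement~\cite{Tao}.

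List the integers $-3,\dots,8$ as $\tau_0,\dots,\tau_{11}$ with $\tau_{11}=0$. For $0\le d<B^{12}$, with digits $d_0,\dots,d_{11}$ in base $B$, put
\[
e(d)=-Y\sum_{j=0}^{11}\tau_jd_jB^j.
\]
Then $|e(d)|\le8YB^{11}$, and $e(d)$ depends only on $d_0,\dots,d_{10}$. Conversely it determines these digits, one after the other, because $\tau_0,\dots,\tau_{10}$ are coprime to $B$. So $e$ takes $B^{11}$ values, each of them $B$ times.

\begin{lemma}\label{lem:kakeya}
Let $D\subseteq[0,B^{12})$, and for each $d\in D$ let $C_d\subseteq[Yd,Yd+Y)$ be a cube. Call $d$ \emph{bad} for $f$ if some line with slope in $C_d$ and intercept within $Y^{30}$ of $e(d)$ is not locally square-free. One can choose one line of each slope in $\bigcup_dC_d$ so that, whenever $f$ is square-free along the chosen lines, fewer than $120Y^{60}B^{11}$ elements of $D$ are bad for $f$.
\end{lemma}

\begin{proof}
Let $E$ be the set of points $(m,y)$, with $-3\le m\le8$, that lie on the lines in the definition of badness. For fixed $m$, the number
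\[
e(d)+mYd=Y\sum_j(m-\tau_j)d_jB^j
\]
does not depend on one of the digits of $d$, so it takes at most $B^{11}$ values. If $(m,y)\in E$, then $y$ is within $Y^{30}+8Y$ of such a value. Hence $|E|\le36Y^{30}B^{11}$.

For each $d$ and each slope in $C_d$, choose the intercept independently and uniformly among the integers within $Y^{30}$ of $e(d)$. Fix a coloring of $E$ with at least $120Y^{60}B^{11}$ bad elements. Each of them, independently, yields a chosen line that is not locally square-free with probability at least $1/(3Y^{30})$. So all the chosen lines are locally square-free with probability at most $\exp(-40Y^{30}B^{11})$. There are $3^{|E|}$ colorings of $E$, and $36\log3<40$. By the union bound, some choice of lines excludes all such colorings.
\end{proof}

Lemmas~\ref{lem:periodic} and~\ref{lem:kakeya} force periodicity at most of the points $(0,e(d))$, but the coloring decides which ones. To reach a prescribed point, we recover its color from three other points, as in the self-correction of functions~\cite{BLR}.

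\begin{observation}\label{obs:determined}
If $abcd$ and $ab'cd$ are ternary square-free words, then $b=b'$.
\end{observation}

Otherwise $a=c$ is the third letter and $d\in\{b,b'\}$, so one of the two words is a square.

\begin{lemma}\label{lem:force}
Let $\Delta\subseteq[0,R)$ be a set of at least $RY^{-\kappa}$ integers. There are an integer $1\le\Pi\le Y^{26}$ and lines with distinct slopes in $\Delta$ such that every $f:\Z^2\to\Z_3$ that is square-free along these lines satisfies $f(0,0)=f(0,\Pi)$.
\end{lemma}

\begin{proof}
Cut $[0,R)$ into $B$ intervals of length $YB^{11}$. One of them, say $W$, contains at least $Y^{1-\kappa}B^{11}$ elements of $\Delta$. The slopes outside $W$ will force periodicity, and those in $W$ will carry it to the origin.

\medskip\noindent\emph{The slopes outside $W$.}
At least $B^{12}Y^{-\kappa}/2$ of the intervals $[Yd,Yd+Y)$ contain at least $Y^{1-\kappa}/2$ elements of $\Delta$. By Lemma~\ref{lem:cube}, each of these contains a cube $C_d\subseteq\Delta$. Discard the at most $B^{11}$ cubes that lie in $W$. At least $B^{12}Y^{-27}$ of the others have the same volume $\Pi\le Y^{26}$. Split their indices into three sets $D_{-1},D_1,D_2$, each of size at least $2B^{12}Y^{-28}$.

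For $m\in\{-1,1,2\}$, let $H_m$ be the set of values that $e$ takes at least $BY^{-28}$ times on $D_m$. The other values account for at most $B^{12}Y^{-28}$ elements of $D_m$, and no value is taken more than $B$ times. So $|H_m|\ge B^{11}Y^{-28}$.

\medskip\noindent\emph{The slopes in $W$.}
Cut $W$ into intervals of length $Y\Pi$, the last one possibly shorter. In each of them, pair up as many elements of $\Delta$ as possible within each class modulo $\Pi$. At most $B^{11}+\Pi$ elements are left over in total. We obtain at least $B^{11}$ disjoint pairs $(\delta,\delta')$ with $\delta'\equiv\delta\pmod\Pi$ and $|\delta'-\delta|<Y\Pi$.

Fix $m\in\{-1,1,2\}$. For $\delta\in W$ and $y\in H_m$, the difference $m\delta-y$ takes at most $20YB^{11}$ values. Hence, for any collection of our pairs, there is an integer $z_m$ such that $m\delta-z_m\in H_m$ for a proportion at least $|H_m|/(20YB^{11})\ge Y^{-30}$ of the collection. Applying this for the three values of $m$ in turn, we keep at least $B^{11}Y^{-90}$ pairs that satisfy
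\[
m\delta-z_m\in H_m\qquad\text{for all }m\in\{-1,1,2\}.
\]

\noindent\emph{The lines.}
For each $m\in\{-1,1,2\}$, take the lines given by Lemma~\ref{lem:kakeya} for $D_m$, translated by $(m,z_m)$. For each pair that we kept, take the line of slope $\delta$ through $(0,0)$ and the line of slope $\delta'$ through $(0,\Pi)$. All these slopes are distinct.

Let $f$ be square-free along these lines, and put $f_m(j,y)=f(m+j,z_m+y)$. Call $y\in H_m$ \emph{spoiled} if every $d\in D_m$ with $e(d)=y$ is bad for $f_m$. By Lemma~\ref{lem:kakeya}, $H_m$ has at most
\[
120Y^{60}B^{11}/(BY^{-28})=120Y^{88}B^{10}
\]
spoiled elements. Each of them equals $m\delta-z_m$ for at most one pair. Since $360Y^{88}B^{10}<B^{11}Y^{-90}$, there is a kept pair $(\delta,\delta')$ for which none of the three values $m\delta-z_m$ is spoiled.

Lemma~\ref{lem:periodic}, applied to $f_m$, now gives $f(m,y)=f(m,y+\Pi)$ whenever $|y-m\delta|\le Y^{28}$. The number $\Pi+m(\delta'-\delta)$ is a multiple of $\Pi$ of absolute value at most $Y^{28}$. Therefore
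\[
f(m,m\delta)=f(m,\Pi+m\delta')\qquad\text{for }m\in\{-1,1,2\}.
\]
Both lines of this pair are square-free, so $f(0,0)=f(0,\Pi)$ by Observation~\ref{obs:determined}.
\end{proof}

\subsection{From equalities to squares}

We can now prove Theorem~\ref{thm:classes}.

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
Let $Y$ be the largest power of $11$ for which $R\le N^{1/3}$. Then $Y\ge N^{1/6483}/11$. Since $\kappa/6483>2\eta$, we have $2NY^{-\kappa}\le N^{1-\eta}/6$ for large $N$.

Call a progression $\{a+g\delta:0\le\delta<R\}$ \emph{rich} for a set $P'\subseteq P$ if it contains at least $RY^{-\kappa}$ elements of $P'$. Apply Lemma~\ref{lem:force} to $\Delta=\{\delta\in[0,R):a+g\delta\in P'\}$, and let $\Pi$ be the integer obtained. For any $x\in\Z$, the map $(m,y)\mapsto x+ma+gy$ sends a line of slope $\delta$ onto a residue class modulo $a+g\delta$. So we can choose classes for the elements of $P'$ in this progression that force
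\[
f(x)=f(x+g\Pi)
\]
for every $f:\Z\to\Z_3$ that is square-free along them. Here $x$ is any one point of our choice, and $\Pi$ does not depend on $x$.

Let $p_0=\max P$. Write $p_0=g_1R+r$ with $g_1\ge1$ and $0\le r<R$, and put $g_2=1$. Split $P\setminus\{p_0\}$ into two sets $P_1,P_2$, each of size at least $N^{1-\eta}/3$. For $i=1,2$ we have $g_iR\le N$, so $[1,N]$ is covered by at most $2N/R$ disjoint progressions of length $R$ and difference $g_i$. Those that are not rich for $P_i$ contain at most $N^{1-\eta}/6$ elements of $P_i$ in total. So at least $N^{1-\eta}/(6R)$ are rich, and at least
\[
\frac{N^{1-\eta}}{6RY^{26}}\ge Y^{78}R
\]
of them give the same value $\Pi_i$ of $\Pi$. The inequality holds because $R^2Y^{104}\le N^{0.7}$.

We can thus force $Y^{78}R$ equalities $f(x)=f(x+g_1\Pi_1)$ and as many equalities $f(x)=f(x+\Pi_2)$, at points of our choice, using no modulus twice. Put $\ell=\Pi_1\Pi_2\le Y^{52}$. Since
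\[
\ell p_0=(\Pi_2R)\cdot g_1\Pi_1+(\Pi_1r)\cdot\Pi_2,
\]
an equality $f(x)=f(x+\ell p_0)$ costs at most $Y^{26}R$ equalities of each kind. So we can force $f(jp_0)=f((j+\ell)p_0)$ for all $0\le j<\ell$. Choose $r_{p_0}=0$, and choose the unused classes arbitrarily. A coloring that is square-free along all the other classes then contains a square along $p_0\Z$.
\end{proof}

\begin{corollary}\label{cor:coprime}
For large $N$, no infinite ternary word is square-free modulo $N^{1-\eta}$ or more pairwise coprime integers in $[1,N]$.
\end{corollary}

\begin{proof}
Suppose that $P\subseteq S(w)$ is such a set, and take the classes from Theorem~\ref{thm:classes}. By the Chinese remainder theorem, there are arbitrarily large $X$ with $X\equiv-r_p\pmod p$ for all $p\in P$. The maps $x\mapsto w_{X+x}$ have a pointwise limit $f:\Z\to\Z_3$ along some sequence of such $X$ tending to infinity. This $f$ is square-free along every class $r_p+p\Z$, a contradiction.
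\end{proof}

In particular, an admissible sequence in Question~\ref{q:main}(b) must satisfy $p_i>i^{1+\eta}$ for all large $i$. We finally remove the coprimality assumption.

\begin{theorem}\label{thm:upper}
There is $N_0$ such that, for all $N\ge N_0$ and every infinite ternary word $w$,
\[
|S(w)\cap[1,N]|\le N\exp(-\eta\LL(N)/2).
\]
In particular, $\sum_{p\in S(w)}1/p$ is bounded by an absolute constant.
\end{theorem}

\begin{proof}
Let $y=\exp\LL(N)$. By the estimate of Canfield, Erd\H os and Pomerance~\cite{CEP}, the number of integers up to $N$ with no prime factor above $y$ is $N\exp(-(1/2+o(1))\LL(N))$.

Every other element of $S(w)\cap[1,N]$ can be written as $mq$ with $m\le N/y$ and $q\le N/m$ prime. Then $q\in S(\sub wm)$. By Corollary~\ref{cor:coprime} applied to $\sub wm$, there are at most $(N/m)^{1-\eta}$ such primes for each $m$. These elements therefore number at most
\[
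\sum_{m\le N/y}(N/m)^{1-\eta}\le\eta^{-1}Ny^{-\eta}.
\]
Adding the two bounds gives the inequality. The last assertion follows by partial summation.
\end{proof}

\section{Some small sets of moduli}\label{sec:small}

All pairs of large coprime integers are admissible~\cite{DOR}. A short linear relation is enough to prevent this for larger sets.

\begin{proposition}\label{prop:fan}
Let $d$ be a positive multiple of $6$ and let $a\in\Z$ be coprime to $d$. The integers
\[
d,\quad|a|,\quad|a+d|,\quad|a+2d|,\quad|a+3d|
\]
are pairwise coprime, and no infinite ternary word is square-free modulo all of them.
\end{proposition}

\begin{proof}
Each $a+jd$ is coprime to $d$, and hence to $6$. A common divisor of two of them divides $6d$, so it is $1$. Choose a large $x$ that is divisible by the four numbers $a+jd$ and satisfies $x\equiv-a\pmod d$. If $w$ is square-free modulo the five integers, then $w_x$ differs from $w_{x+a+jd}$ for $0\le j\le3$. These are four consecutive letters of $\sub wd$, so they include all three letters, a contradiction.
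\end{proof}

\begin{corollary}\label{cor:small}
Let $\theta=(1+\sqrt5)/2$. Among sets of arbitrarily large pairwise coprime integers, there are non-admissible sets
\begin{itemize}
\item of size $k$, for every $k\ge4$, and
\item with all consecutive ratios greater than $\lambda$, for every $\lambda<\theta$.
\end{itemize}
\end{corollary}

\begin{proof}
With $a=1$, Proposition~\ref{prop:fan} shows that $\{d,d+1,2d+1,3d+1\}$ is not admissible, and we may add large primes to this set. For the second item, let $d$ be a large power of $6$ and take $a\equiv1\pmod6$ with $a=-\theta^{-2}d+O(1)$. The five integers are then $\theta^jd+O(1)$ for $-2\le j\le2$.
\end{proof}

\section{Further remarks and open problems}\label{sec:open}

\paragraph{Coprime moduli}
Theorems~\ref{thm:lower} and~\ref{thm:upper} agree up to the constant in the exponent. For coprime moduli, Theorem~\ref{thm:primes} and Corollary~\ref{cor:coprime} place the exponent in $[1/2,1-\eta]$.

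\begin{question}
Does the largest admissible set of pairwise coprime integers up to $N$ have size $N^{1/2+o(1)}$?
\end{question}

\paragraph{Infinite sequences}
The word in Theorem~\ref{thm:primes} depends on $N$, and the infinite coprime sequences given by Theorem~\ref{thm:lacunary} grow exponentially.

\begin{question}
Is there an admissible sequence of primes with polynomial growth? What is the infimum of the ratios $\lambda$ for which Question~\ref{q:main}(c) has a positive answer?
\end{question}

\paragraph{Triples}
By \cite{DOR} and Corollary~\ref{cor:small}, the following question is settled for tuples of every size except three.

\begin{question}
Is every triple of sufficiently large pairwise coprime integers admissible?
\end{question}

\paragraph{All starting positions}
Suppose that a ternary word is square-free along every arithmetic progression whose difference lies in a set $K$. By compactness, some coloring of $\Z$ has the same property. Theorem~\ref{thm:classes} then gives $|K\cap[1,N]|<N^{1-\eta}$ for large $N$, whether or not the elements of $K$ are coprime. So Carpi's theorem has no ternary analogue for any set of differences of positive upper density, nor for the large primes.

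\begin{question}
Is there a constant $\lambda$ such that, whenever $p_{i+1}\ge\lambda p_i$ for all $i$, some ternary word is square-free along every arithmetic progression whose difference is one of the $p_i$?
\end{question}

\end{document}
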